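\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\pp}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\hext}{\mathcal H_{\mathrm{ext}}(n,k)}

\begin{document}

\title[A short proof for Hamilton $(k/2)$-cycles]{A short proof of the minimum degree threshold for Hamilton $(k/2)$-cycles in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For even $k\ge6$, $k/2\le d\le k-1$ and large $n\in(k/2)\mathbb N$, H\`an, Han and Zhao determined the exact minimum $d$-degree that forces a Hamilton $(k/2)$-cycle in a $k$-uniform hypergraph on $n$ vertices. We give a short proof of their theorem that uses neither absorption nor regularity. It rests on a random partition of the vertex set into $(k/2)$-sets, which turns the problem into one about Hamilton cycles in graphs.
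\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem has inspired a large body of work on degree conditions for spanning cycles in hypergraphs; see the surveys \cite{RR,Zhao}. A \emph{$k$-graph} $\h$ on a set $V$ of $n$ vertices is a family of $k$-subsets of $V$, called edges. The degree $\deg_\h(S)$ of a set $S$ counts the edges containing it, and $\delta_d(\h)$ is the least degree of a $d$-set. A \emph{Hamilton $\ell$-cycle} consists of $n/(k-\ell)$ edges that are intervals in some cyclic order of $V$, with successive edges overlapping in exactly $\ell$ vertices. For $\ell=k/2$ this amounts to a cyclically ordered partition of $V$ into $(k/2)$-sets in which any two successive parts form an edge.

R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} proved that $\delta_{k-1}(\h)\ge n/2+o(n)$ forces a Hamilton $(k-1)$-cycle. Exact codegree thresholds were later found by Han and Zhao \cite{HZ} for $\ell<k/2$ and by Garbe and Mycroft \cite{GM} for $(k,\ell)=(4,2)$; see \cite{LY} for recent results. H\`an, Han and Zhao \cite{HHZ} settled the case $\ell=k/2$ for all even $k\ge6$, and did so for every minimum $d$-degree with $d\ge k/2$. Their theorem strengthens, for these $k$, the perfect matching theorem of Treglown and Zhao \cite{TZ1,TZ2}. Wang and You \cite{WY} extended its case $k\mid n$ to cycles whose parts alternate between two sizes.

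Both \cite{HHZ} and \cite{WY} use the absorbing method, the weak regularity lemma and a stability lemma from \cite{TZ2}. The proof in \cite{HHZ} also needs results on almost perfect matchings and on tight Hamilton paths in very dense hypergraphs. Here we prove the full theorem of \cite{HHZ} without any of these. We quote only Azuma's inequality, a theorem of Nash-Williams on graphs, and a theorem of Frankl and F\"uredi that is also used in \cite{HHZ}.

\subsection{Lower bound constructions and main result}

Throughout, $k$ is even, $r=k/2$ and $n=rt$. Thus $k\mid n$ exactly when $t$ is even. All congruences are modulo $2$. Given a partition $V=A\cup B$, the \emph{parity} of a set $S$ is that of $|S\cap A|$. Let $\B(A,B)$ and $\overline\B(A,B)$ consist of all odd and all even $k$-sets, respectively. Let $\B'(A,B)$ consist of $\B(A,B)$ and all $k$-subsets of $A$ through one fixed vertex.

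\begin{construction}[\cite{TZ1,HHZ}]\label{cons}
The family $\hext$ has the following members.
\begin{itemize}
\item For even $t$: all $\B(A,B)$ with $|A|\not\equiv t/2$, and all $\overline\B(A,B)$ with $|A|$ odd.
\item For odd $t$: all $\B(A,B)$, and all $\B'(A,B)$ with $|A|-(t-1)/2\not\equiv r$.
\end{itemize}
\end{construction}

We recall from \cite{HHZ} why no member has a Hamilton $r$-cycle. The parities of the parts of such a cycle would form a cyclic binary word of length $t$ with sum congruent to $|A|$. In $\overline\B(A,B)$ the word is constant, so its sum is even when $t$ is. In $\B(A,B)$ it alternates, so $t$ is even and the sum is $t/2$. In $\B'(A,B)$ with $t$ odd, the cycle has an odd number of even edges, all through one vertex. So it has exactly one, which lies in $A$, and the sum is congruent to $(t-1)/2+r$.

Let $\overline\delta(n,k,d)=\max\{\delta_d(\F):\F\in\hext\}$. The following theorem is therefore best possible.

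\begin{theorem}[Main Result; H\`an, Han and Zhao \cite{HHZ}]\label{main}
Let $k\ge6$ be even, let $k/2\le d\le k-1$, and let $n\in(k/2)\mathbb N$ be sufficiently large. Every $k$-graph $\h$ on $n$ vertices with $\delta_d(\h)>\overline\delta(n,k,d)$ has a Hamilton $(k/2)$-cycle.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

We separate a nonextremal from an extremal case, with a very restrictive notion of extremality. Call $\h$ \emph{$\e$-extremal} if there are a partition $V=A\cup B$ with $|A|,|B|\ge(1/2-\e)n$ and a set $K$ of at most $4k$ vertices such that all edges disjoint from $K$ have the same parity.

\begin{theorem}[Nonextremal Case]\label{NE}
For every even $k\ge4$ and every $\e>0$ there is $\gamma>0$ such that the following holds for large $n\in r\mathbb N$. If a $k$-graph $\h$ on $n$ vertices satisfies $\delta_r(\h)\ge(1/2-\gamma)\binom nr$ and is not $\e$-extremal, then it has a Hamilton $r$-cycle.
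\end{theorem}

\begin{theorem}[Extremal Case]\label{EX}
For every even $k\ge6$ and $r\le d\le k-1$ there is $\e>0$ such that the following holds for large $n\in r\mathbb N$. If a $k$-graph $\h$ on $n$ vertices satisfies $\delta_d(\h)>\overline\delta(n,k,d)$ and is $\e$-extremal, then it has a Hamilton $r$-cycle.
\end{theorem}

The family $\hext$ contains some $\B(A,B)$ with $\bigl||A|-n/2\bigr|\le1$, and there every $d$-set has degree $(1/2+o(1))\binom n{k-d}$. By averaging, $\delta_d(\h)>\overline\delta(n,k,d)$ implies
\begin{equation}\label{deg}
\delta_j(\h)\ge(1/2-o(1))\binom n{k-j}\qquad\text{for }1\le j\le d.
\end{equation}
Taking $j=r$, we see that Theorems \ref{NE} and \ref{EX} together give Theorem \ref{main}.

Here is the idea of the proof. Partition $V$ at random into $r$-sets, and join two parts if their union is an edge. This graph has minimum degree at least $(1/2-o(1))t$. If it is not Hamiltonian, then it nearly contains two disjoint cliques or a complete bipartite graph, with sides of size about $t/2$. This yields a $2$-colouring of all $r$-sets. Five disjoint edges that disagree with the colouring would give a Hamilton cycle, so a bounded set $K$ meets all such edges. Outside $K$, the colouring is then \emph{exactly} a parity function. In the extremal case we choose the parities along the cycle in advance and take another random partition.

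Several ingredients come from earlier work. Frieze and Krivelevich \cite{FK} used the graph of a random partition to pack Hamilton $(k/2)$-cycles in random and pseudo-random hypergraphs, and Ferber, Krivelevich and Sudakov \cite{FKS} used random partitions under a codegree condition. Treglown and Zhao \cite{TZ1,TZ2} recovered an approximate parity structure from an auxiliary graph on $r$-sets. Our exact version is a self-correction argument in the spirit of Blum, Luby and Rubinfeld \cite{BLR}. A bounded set meeting all edges of the wrong parity appears, for $k=4$, in \cite{GM}. Lemma \ref{reroute} uses the classical exchange behind the Bondy--Chv\'atal closure \cite{BC}. Finally, Section \ref{sec:ex} takes from \cite{HHZ} the binary words, the bridges and the way they are found from the degree condition, including the idea of re-splitting a minimal bad set.

\subsection{Set systems with forbidden intersections}

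Frankl and F\"uredi \cite{FF} proved that, for fixed $0\le\ell<m$, a family of $m$-subsets of an $n$-set in which no two members share exactly $\ell$ elements has size $O(n^{\max\{\ell,m-\ell-1\}})$. As in \cite{HHZ}, we use this in the following form.

\begin{lemma}\label{inter}
For fixed $c>0$ and large $n$, every family of at least $cn^r$ $k$-subsets of $V$ has two members that share exactly $0$ or $r$ vertices.
\end{lemma}

\begin{proof}
If no two members are disjoint, then some vertex $v$ lies in at least $cn^r/k$ of them. Delete $v$ from these and apply the Frankl--F\"uredi theorem with $m=2r-1$ and $\ell=r-1$.
\end{proof}

\subsection*{Notation}

A \emph{block} is an $r$-subset of $V$, and a \emph{split} of a $k$-set is a partition of it into two blocks. We write $xR$ for $\{x\}\cup R$. Two blocks are \emph{adjacent} if their union is an edge of $\h$. This defines a graph $G$ on the blocks, in which $N(S)$ denotes the neighbourhood of $S$. Our goal is a partition $\pp$ of $V$ into blocks for which $G[\pp]$ is Hamiltonian. For a family of blocks, or of ordered pairs of blocks, its \emph{measure} $\mu$ is its proportion among all blocks, or all ordered pairs.

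A \emph{colouring} consists of a map $f\colon\binom Vr\to\Z_2$ and an element $\sigma\in\Z_2$. Blocks $S,T$ \emph{conform} if $f(S)+f(T)=\sigma$, and they form a \emph{missing pair} if they conform but are not adjacent. We write $N^*(S)$ for the set of neighbours of $S$ that conform with $S$.

Both theorems are proved by considering a sequence of counterexamples with $n\to\infty$, passing to subsequences when convenient. Asymptotic notation refers to this sequence, with $k$ fixed, and is uniform over all vertices, blocks and families concerned.

\section{Nonextremal case -- proof of Theorem \ref{NE}}\label{sec:ne}

We begin with four general tools. The last three are proved in Section \ref{sec:def}.

\begin{theorem}[Nash-Williams \cite{NW}]\label{thm:NW}
A $2$-connected graph on $t$ vertices is Hamiltonian if its minimum degree is at least $(t+2)/3$ and at least its independence number.
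\end{theorem}

\begin{lemma}[Sampling Lemma]\label{sample}
Let $U_1,U_2\subseteq V$ be disjoint. Obtain $\pp$ from a fixed partition of $U_1\cup U_2$ into blocks by permuting $U_1$ and $U_2$ independently and uniformly at random. Fix $n^{O(1)}$ families $\F$ of blocks and $n^{O(1)}$ families $\E$ of ordered pairs of blocks. With probability $1-o(1)$, each $|\F\cap\pp|$ is within $o(t)$ of its expectation and each $|\E\cap\pp^2|$ is within $o(t^2)$ of its expectation.
\end{lemma}

If $U_2=\emptyset$ and $U_1$ omits only $O(1)$ vertices, we obtain a partition $\pp$ of $U_1$ with $|\F\cap\pp|=(\mu(\F)+o(1))t$ and $|\E\cap\pp^2|=(\mu(\E)+o(1))t^2$ for all the given families. We say that $\pp$ \emph{samples} them.

\begin{lemma}[Rerouting Lemma]\label{reroute}
Fix a colouring, and let $\pp$ be a partition of $V$ into blocks with $o(t^2)$ missing pairs. Suppose that $\pp$ has a cyclic order in which
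\begin{enumerate}[label=(\roman*)]
\item only $O(1)$ consecutive pairs fail to conform, and these pairs are adjacent;
\item every part that lies in a conforming consecutive pair has $\Omega(t)$ conforming neighbours in $\pp$.
\end{enumerate}
Then $G[\pp]$ is Hamiltonian.
\end{lemma}

\begin{lemma}\label{affine}
Let $|U|\ge3r$, and let $g$ map the $r$-subsets of $U$ to an abelian group $\Gamma$. Suppose that $g(xR)+g(yQ)=g(yR)+g(xQ)$ whenever $\{x\},\{y\},R,Q\subseteq U$ are pairwise disjoint and $|R|=|Q|=r-1$. Then $g(S)=c+\sum_{x\in S}w(x)$ for some $c\in\Gamma$ and $w\colon U\to\Gamma$.
\end{lemma}

Suppose that Theorem \ref{NE} fails for some $k$ and $\e$. Then there is a sequence of $k$-graphs $\h$ that are not $\e$-extremal, have no Hamilton $r$-cycle, and satisfy
\begin{equation}\label{half}
\mu(N(S))\ge1/2-o(1)\qquad\text{for every block }S.
\end{equation}
The next three lemmas describe these $k$-graphs with increasing precision.

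\begin{lemma}[Colouring Lemma]\label{colour}
There is a colouring $(f,\sigma)$ such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} each colour class has measure $1/2+o(1)$;
\item\label{C2} the family of missing pairs has measure $o(1)$;
\item\label{C3} $\mu(N^*(S))\ge1/5-o(1)$ for every block $S$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Deletion Lemma]\label{delete}
For this colouring, there is a set $K$ of at most $4k$ vertices such that any two adjacent blocks disjoint from $K$ conform.
\end{lemma}

\begin{lemma}[Parity Lemma]\label{parity}
There are $A\subseteq V\setminus K$ and $c\in\Z_2$ such that $f(S)\equiv c+|S\cap A|$ for every block $S$ disjoint from $K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{NE}]
If an edge $e$ avoids $K$ and splits into $S$ and $T$, then $|e\cap A|\equiv f(S)+f(T)=\sigma$. The average of $(-1)^{|S\cap A|}$ over all blocks is $(1-2|A|/n)^r+o(1)$, and by \ref{C1} it is $o(1)$. Hence $|A|=(1/2+o(1))n$. So $\h$ is $\e$-extremal for large $n$, a contradiction.
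\end{proof}

\subsection{Proof of Lemma \ref{colour}}

For each block $S_0$ and each $\sigma\in\Z_2$, consider the colouring $(\mathbf 1_{N(S_0)},\sigma)$. Let $\pp$ be a partition of $V$ that samples every $N(S)$ and the family of missing pairs of each of these colourings. Then $G[\pp]$ has minimum degree $\delta\ge(1/2-o(1))t$ and is not Hamiltonian. By Theorem \ref{thm:NW}, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item All but at most one of the parts can be divided into nonempty sets $\X,\Y$ with no edge of $G$ between them. In this case put $\sigma=0$.
\item There is an independent set $\X\subseteq\pp$ with $|\X|>\delta$. In this case put $\Y=\pp\setminus\X$ and $\sigma=1$.
\end{enumerate}
In both cases $|\X|,|\Y|\ge\delta$, so both sizes are $(1/2+o(1))t$. In (a), each member of $\X$ or $\Y$ is adjacent to all but $o(t)$ members of its own set. In (b), each member of $\X$ is adjacent to all but $o(t)$ members of $\Y$. Take any $S_0\in\X$ and put $f=\mathbf 1_{N(S_0)}$. Up to $o(t)$ parts, the colour classes in $\pp$ are $\X$ and $\Y$. Thus $|N(S_0)\cap\pp|=(1/2+o(1))t$, and $\pp$ has $o(t^2)$ missing pairs. Since both families were sampled, \ref{C1} and \ref{C2} hold.

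By \ref{C1} and \ref{C2}, the blocks $S$ with $\mu(N^*(S))<1/5$ have measure $o(1)$. By \eqref{half}, the nonconforming neighbours of each such block have measure at least $3/10-o(1)$. Changing the colours of all these blocks therefore gives \ref{C3}, and it preserves \ref{C1} and \ref{C2}. \qed

\subsection{Proof of Lemma \ref{delete}}

Call a pair of disjoint blocks \emph{raising} if its union has a split with more blocks of colour $1$ than the pair has, and \emph{lowering} if its union has a split with fewer.

\begin{claim}\label{flex}
The raising pairs and the lowering pairs both have measure $\Omega(1)$.
\end{claim}

\begin{proof}
Call a $k$-set \emph{flexible} if two of its splits have different numbers of blocks of colour $1$. Such a set has a raising split and a lowering split, so it suffices to show that an $\Omega(1)$ proportion of all $k$-sets are flexible. By \ref{C1}, four random blocks $S_1,S_2,S_3,S_4$ are disjoint and have colours $1,1,0,0$ with probability $1/16+o(1)$. We show that their union $U$ then contains a flexible set. By averaging, the proportion of flexible sets is then at least $(1/16-o(1))/\binom{2k}{k}$.

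Suppose that $U$ contains none, and regard $f$ as an integer-valued function with values $0$ and $1$. By Lemma \ref{affine}, on $U$ we have $f(S)=c+\sum_{x\in S}w(x)$ with integer weights $w$. Since $f(S_1)>f(S_3)$, there are $x\in S_1$ and $y\in S_3$ with $w(x)>w(y)$. Likewise there are $x'\in S_2$ and $y'\in S_4$ with $w(x')>w(y')$. Take a block in $U$ that contains $x,x'$ and avoids $y,y'$. Replacing $x,x'$ by $y,y'$ lowers $f$ by at least $2$, which is impossible.
\end{proof}

Take a maximal family of disjoint edges that each have a nonconforming split. If it has at most four members, let $K$ be their union. Otherwise we have five nonconforming adjacent pairs on ten disjoint blocks, and we shall find a Hamilton $r$-cycle.

If $\sigma=0$, each of these pairs has one block of each colour, and we reserve two of the pairs. If $\sigma=1$, each pair is monochromatic, and we reserve three of the same colour. By symmetry we may assume that this colour is $1$. Let $\pp$ consist of the reserved blocks and a partition of the remaining vertices that samples the colour classes, every $N^*(S)$, and the missing, raising and lowering pairs. Then $\pp$ has $o(t^2)$ missing pairs, and \emph{every} block has at least $(1/5-o(1))t$ conforming neighbours in $\pp$. Both properties survive the replacement of $o(t)$ parts. By Lemma \ref{reroute}, it remains to find a cyclic order in which every nonconforming consecutive pair is reserved.

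If $\sigma=0$, list the parts of colour $0$ and then those of colour $1$, with the reserved pairs at the two junctions.

If $\sigma=1$, let $q$ be the number of parts of colour $1$ minus the number of colour $0$, so that $|q|=o(t)$. By Claim \ref{flex}, the unreserved parts form $\Omega(t^2)$ raising pairs, and hence $\Omega(t)$ disjoint ones. The same holds for lowering pairs. By re-splitting a raising or lowering pair we can increase or decrease $q$, respectively, by $2$ or $4$. So after $o(t)$ such steps we have $q\in\{0,1,2,3\}$. Now treat $q$ of the reserved pairs as single objects of colour $1$, and arrange all objects with alternating colours. \qed

\subsection{Proof of Lemma \ref{parity}}

Put $V'=V\setminus K$. For a block $S\subseteq V'$, all neighbours of $S$ in $V'$ conform with $S$. Comparing \eqref{half} with \ref{C1}, we obtain:
\begin{equation}\label{full}
\text{for every block $S\subseteq V'$, the blocks forming a missing pair with $S$ have measure $o(1)$.}
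\end{equation}
For pairwise disjoint $\{x\},\{y\},R,Q\subseteq V'$ with $|R|=|Q|=r-1$, define
\[
\Delta(x,R;y,Q)=f(xR)+f(yQ)+f(yR)+f(xQ)\in\Z_2.
\]
By Lemma \ref{affine}, it suffices to show that $\Delta$ is identically zero. Below, random vertices and $(r-1)$-sets are drawn uniformly and independently from $V'$. They overlap one another or the fixed arguments with probability $o(1)$, which we include in the error terms.

If $xR\cup yQ$ is an edge, then both splits $\{xR,yQ\}$ and $\{yR,xQ\}$ conform, so $\Delta=0$. Hence if $\Delta\ne0$, the union is not an edge, and the one split that conforms is a missing pair. Suppose that we fix only $x$, or only $R$, and choose the other three arguments at random. In each split, one block is then uniformly random and independent of the other. By \eqref{full}, $\Delta=0$ with probability $1-o(1)$.

Next fix both $x$ and $R$, and choose $y,Q,y',Q'$ at random. Expanding the definition gives
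\[
\Delta(x,R;y,Q)+\Delta(x,R;y',Q')=\Delta(y,R;y',Q)+\Delta(x,Q;y',Q').
\]
By the previous paragraph, the right side vanishes with probability $1-o(1)$. The two terms on the left are independent. By \eqref{half}, with probability at least $1/2-o(1)$ the set $xR\cup y'Q'$ is an edge, and then the second term vanishes. It follows that $\Delta(x,R;y,Q)=0$ with probability $1-o(1)$.

Finally, fix all four arguments $x,R,x',R'$. For random $y$ and $Q$ we have
\[
\Delta(x,R;x',R')=\sum_{z\in\{x,x'\}}\ \sum_{P\in\{R,R'\}}\Delta(z,P;y,Q).
\]
With positive probability all four terms on the right vanish, so the left side is zero. \qed

\section{The extremal case -- proof of Theorem \ref{EX}}\label{sec:ex}

Suppose that Theorem \ref{EX} fails for some $k\ge6$ and $d$. Then there is a sequence of $k$-graphs $\h$ with $\delta_d(\h)>\overline\delta(n,k,d)$ and no Hamilton $r$-cycle, each with a partition $V=A\cup B$ and a set $K$, such that $|A|,|B|=(1/2+o(1))n$, $|K|\le4k$, and all edges avoiding $K$ have the same parity $\sigma$. Call the edges of parity $\sigma$ \emph{majority} edges and the others \emph{minority} edges.

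We first place the vertices of $K$ on suitable sides. We then show that a suitable cyclic word of parities can be turned into a Hamilton $r$-cycle, and finally we find such a word.

\subsection{Finding a suitable partition}

Moving a vertex $v\in K$ to the other side changes the parity of exactly those edges that contain $v$. So we may assume that, for each $v\in K$, at least half of the edges $e$ with $e\cap K=\{v\}$ are majority edges. By \eqref{deg}, each $v\in K$ then lies in at least $(1/4-o(1))\binom n{k-1}$ majority edges.

Colour each block by its parity, so that two adjacent blocks conform exactly when their union is a majority edge. Both colour classes have measure $1/2+o(1)$, and \eqref{half} holds by \eqref{deg}. Hence \eqref{full} holds as before, with $V'=V\setminus K$.

Put $\eta=2^{-k}/30$. A block $S$ is \emph{good} if $\mu(N^*(S))\ge\eta$, and \emph{bad} otherwise. Every block disjoint from $K$ is good. By \eqref{half},
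\begin{equation}\label{bad}
\text{a bad block is adjacent to all nonconforming blocks except a family of measure at most $\eta+o(1)$.}
\end{equation}

\begin{lemma}\label{vertex}
Let $v\in K$ and $i\in\Z_2$. For at least $4\eta\binom n{r-1}$ sets $Q$, the set $vQ$ is a good block of parity $i$.
\end{lemma}

\begin{proof}
Choose an $(r-1)$-set $Q$ and a block $T$ at random. With probability at least $1/4-2^{2-k}-o(1)>1/6$, the set $vQ\cup T$ is a majority edge and $Q\cup T$ meets both $A$ and $B$. Given such a union $Q\cup T$, the set $Q$ is uniform among its fewer than $2^k$ subsets of size $r-1$, and both parities occur among these. So with probability at least $2^{-k}/6=5\eta$, the block $vQ$ has parity $i$ and $T\in N^*(vQ)$. The choices for which $vQ$ is bad contribute at most $\eta$.
\end{proof}

\begin{lemma}\label{resplit}
If there is a bad block, then for each $i\in\Z_2$ some minority edge splits into two good blocks, one of which has parity $i$.
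\end{lemma}

\begin{proof}
Let $S$ be a bad block with $|S\cap K|$ minimal, and write $S=vR$ with $v\in K$. Choose an $(r-1)$-set $Q$ and a vertex $y$ at random. By Lemma \ref{vertex}, with probability at least $2\eta-o(1)$ the block $vQ$ is good and of parity $i$, while $yQ$ is a block that does not conform with $S$. By \eqref{bad}, some such $yQ$ is adjacent to $S$ and disjoint from $K$. The minority edge $S\cup yQ$ splits into $vQ$ and $yR$, and $yR$ is good by the minimality of $S$.
\end{proof}

\subsection{From a word to a Hamilton cycle}

Let $b_1\cdots b_t$ be a cyclic word over $\Z_2$. A \emph{defect} is a pair of consecutive positions whose letters do not sum to $\sigma$. A letter is \emph{frequent} if it occurs at least $t/3$ times.

\begin{lemma}[Completion Lemma]\label{complete}
The $k$-graph $\h$ has a Hamilton $r$-cycle if some cyclic word satisfies the following.
\begin{enumerate}[label=(W\arabic*)]
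\item\label{W1} $b_1+\dots+b_t\equiv|A|$.
\item\label{W2} There are at most three defects, and every position whose letter is not frequent lies in two defects.
\item\label{W3} The positions that lie in defects can be filled with disjoint blocks, of parity $b_j$ at position $j$, so that the two blocks of each defect are adjacent and every block lying in just one defect is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Fill the positions in \ref{W3}. While some $v\in K$ is uncovered, use Lemma \ref{vertex} to find a good block that contains $v$, has a frequent parity and avoids the $O(1)$ vertices already used. Put it in a vacant position with that letter. Let $A^*\subseteq A$ and $B^*\subseteq B$ be the sets of vertices left over. They avoid $K$, and by \ref{W1} the letters of the vacant positions have sum congruent to $|A^*|$.

The \emph{type} of a block $S$ is $|S\cap A|$. We give each vacant position $j$ a type in $\{0,\dots,r\}$ congruent to $b_j$, so that the types add up to $|A^*|$. Let $\xi=\xi(k)>0$ be small. First give each type of frequent parity to $\lceil\xi t\rceil$ positions. The types of the other $s$ vacant positions must add up to a number $(r/2+O(\xi)+o(1))s$, which is congruent to the sum of their letters. At each position the least allowed type is at most $1$, the greatest is at least $r-1$, and the allowed types go up in steps of $2$. So every number of the correct parity between $s$ and $(r-1)s$ can be obtained. This suffices, because $1<r/2<r-1$ for $r\ge3$.

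Fill the vacant positions with a partition of $A^*\cup B^*$ into blocks of these types, and then permute $A^*$ and $B^*$ at random. A part of type $a$ becomes uniform among the blocks of type $a$ in $A^*\cup B^*$, and these have measure at least $2^{-r}-o(1)$. So the expected number of random parts in a family $\F$ is $O(\mu(\F)t)$. If all blocks of $\F$ have a frequent parity, it is also at least $(\mu(\F)-o(1))\xi t$. By Lemma \ref{sample} and \eqref{full}, we obtain a cyclically ordered partition $\pp$ of $V$ such that
\begin{itemize}
\item every block disjoint from $K$ forms a missing pair with only $o(t)$ parts;
\item every good block whose conforming parity is frequent has $\Omega(t)$ conforming neighbours in $\pp$.
\end{itemize}
Only $O(1)$ parts meet $K$, so $\pp$ has $o(t^2)$ missing pairs. A part in a conforming consecutive pair is good, and by \ref{W2} its partner has a frequent parity. The nonconforming consecutive pairs are the defects, and these are adjacent. Thus Lemma \ref{reroute} applies.
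\end{proof}

\subsection{Proof of Theorem \ref{EX}}

We reach a contradiction by finding a word as in Lemma \ref{complete}. A \emph{bridge} is a collection of paths in $G$ whose blocks are pairwise disjoint, whose edges are minority edges, and whose end blocks are good.

When $\sigma=1$ we use the following observation. Suppose that a bridge has $q\le3$ edges, where $q\equiv t$, and that all its blocks have parity $j$. Start with the alternating cyclic word of length $t-q$. For each path of the bridge, with $p$ edges say, replace a different letter $j$ by $p+1$ copies of $j$. The resulting word satisfies \ref{W2} and \ref{W3}, so we are done if
\begin{equation}\label{sum}
(t-q)/2+qj\equiv|A|.
\end{equation}

\medskip\noindent\textit{Case 1: $t$ is even and $|A|\equiv\sigma t/2$, or $t$ is odd and $\sigma=0$.}
No defects are needed. For $\sigma=0$ take the constant word whose letter is the parity of $|A|$. For $\sigma=1$ take the alternating word.

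\medskip
In the remaining cases, the $k$-graph $\B^*$ of all $k$-sets of parity $\sigma$ belongs to $\hext$, so $\delta_d(\h)>\delta_d(\B^*)$. The degree of a $d$-set $D$ in $\B^*$ depends only on $|D\cap A|$. Hence $\Omega(n^d)$ sets attain $\delta_d(\B^*)$, and each of them lies in a minority edge. As $d\ge r$,
\begin{equation}\label{many}
\text{$\h$ has $\Omega(n^r)$ minority edges.}
\end{equation}

\medskip\noindent\textit{Case 2: $t$ is even and $|A|\not\equiv\sigma t/2$.}
We find a bridge with two edges, whose blocks all have the same parity if $\sigma=1$. If some block $S$ is bad, then by \eqref{bad} it has two disjoint nonconforming neighbours $T,T'$ that avoid $K$, and we take the path $TST'$. Otherwise split each minority edge arbitrarily. By \eqref{many}, $\Omega(n^r)$ of these splits have the same pair of parities. Among the corresponding edges, Lemma \ref{inter} gives $e,e'$ with $|e\cap e'|\in\{0,r\}$. We take their two splits if they are disjoint, and the path $(e\setminus e',\,e\cap e',\,e'\setminus e)$ otherwise.

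If $\sigma=1$, then \eqref{sum} holds with $q=2$. If $\sigma=0$, then $|A|$ is odd and each edge of the bridge joins blocks of different parities. For a single path, take the word in which the parity of the middle block occurs once and the other letter occurs $t-1$ times. For two disjoint edges, take a run of ones of odd length $t/2+O(1)$ followed by a run of zeros. Both words satisfy \ref{W1}--\ref{W3}.

\medskip\noindent\textit{Case 3: $t$ is odd and $\sigma=1$.}
Now the minority edges are the even ones. Swapping the names of $A$ and $B$ does not change the parity of any $k$-set, so by \eqref{many} we may assume that some even edge $e_0$ meets $A$. Let $i\equiv|A|-(t-1)/2$. By \eqref{sum} with $q=1$, we are done if some even edge splits into two good blocks of parity $i$. By Lemma \ref{resplit}, we may therefore assume that all blocks are good and that no even edge contains a block of parity $i$.

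A $k$-set that meets both sides contains blocks of both parities. So every even edge lies inside $A$ or inside $B$. In particular $e_0\subseteq A$, which gives $r\not\equiv i$. This is exactly the condition for $\B':=\B'(A,B)$ to belong to $\hext$.

\begin{claim}\label{three}
Some even edge $e_1$ is disjoint from $\Omega(n^r)$ other even edges.
\end{claim}

\begin{proof}
Let $D$ be a $d$-set of minimum degree in $\B'$, and consider the $\Omega(n^d)$ $d$-sets $D'$ with $|D'\cap A|=|D\cap A|$. Each satisfies $\deg_\h(D')>\deg_{\B'}(D)$ and has the same degree as $D$ in $\B(A,B)$.

If $D\not\subseteq A$, then each $D'$ lies in an even edge, which meets $B$ and so lies inside $B$. Thus $B$ contains $\Omega(n^d)$ even edges, and we take $e_1=e_0$.

If $D\subseteq A$, then $D$ lies in at least $m:=\binom{|A|-d-1}{k-d-1}$ even edges of $\B'$. So each $d$-set $D'\subseteq A$ lies in more than $m$ even edges of $\h$, all inside $A$. Consequently $\h[A]$ has $\Omega(n^{k-1})$ edges. Moreover, each $v\in A$ is avoided by some edge of $\h[A]$, since for $v\notin D'$ only $m$ $k$-subsets of $A$ contain $vD'$. If at least half of the edges of $\h[A]$ avoid $e_0$, take $e_1=e_0$. Otherwise some $v\in e_0$ lies in $\Omega(n^{k-1})$ edges of $\h[A]$, and we let $e_1$ be an edge of $\h[A]$ avoiding $v$. Only $O(n^{k-2})$ edges through $v$ meet $e_1$.
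\end{proof}

By Claim \ref{three} and Lemma \ref{inter}, there are even edges $e_2,e_3$ disjoint from $e_1$ with $|e_2\cap e_3|\in\{0,r\}$. Together with $e_1$ they give a bridge with three edges, all of whose blocks have parity $i+1$. Since $(t-3)/2+3(i+1)\equiv(t-1)/2+i\equiv|A|$, condition \eqref{sum} holds with $q=3$. This completes the proof. \qed

\section{Deferred proofs}\label{sec:def}

\begin{proof}[Proof of Lemma \ref{sample}]
Reveal the images of the vertices one at a time. For any two choices of the next image, the possible completions are paired by a transposition. A transposition alters at most two parts, so it changes $|\F\cap\pp|$ by at most $2$ and $|\E\cap\pp^2|$ by at most $4n$. The same bounds therefore hold for the increments of the two Doob martingales. By Azuma's inequality (see \cite{McD}), a martingale with at most $n$ increments, each bounded by $c$, moves by more than $cn^{2/3}$ with probability at most $2\exp(-n^{1/3}/2)$. A union bound finishes the proof.
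\end{proof}

\begin{proof}[Proof of Lemma \ref{reroute}]
Choose $\zeta=o(1)$ such that $\pp$ has at most $\zeta^2t^2$ missing pairs. Call a part \emph{typical} if it lies in at most $\zeta t$ of them, so that all but $o(t)$ parts are typical. A \emph{gap} of a cyclic order is a consecutive pair that is not adjacent. Give a gap weight $1$ if it contains a typical part, and weight $2$ otherwise. Consider the cyclic orders with the same nonconforming consecutive pairs as the given one. They all satisfy (i) and (ii). We show that one of least total weight has no gap.

Suppose that $ST$ is a gap. By (i), $S$ and $T$ conform. Reversing the order if necessary, we may assume that $T$ follows $S$, and that $T$ is typical if either of them is. By (ii), $S$ has $\Omega(t)$ conforming neighbours $S'$ in $\pp$. Let $T'$ denote the successor of $S'$. For all but $O(1)$ choices of $S'$, the parts $S,T,S',T'$ are distinct and $S'$ conforms with $T'$. Then $f(T')=f(S)$, so $T$ conforms with $T'$. After excluding $o(t)$ further choices, $T'$ is typical, and it is adjacent to $T$ if $T$ is typical.

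Fix such an $S'$ and reverse the segment from $T$ to $S'$. This replaces the conforming pairs $ST$ and $S'T'$ by the conforming pairs $SS'$ and $TT'$, and $SS'$ is not a gap. If $T$ is typical, then $TT'$ is not a gap either. Otherwise $ST$ had weight $2$, while $TT'$ has weight at most $1$. In both cases the total weight drops, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{affine}]
Let $x,y\in U$. By assumption, $g(xR)-g(yR)$ takes the same value on any two disjoint $(r-1)$-sets $R\subseteq U\setminus\{x,y\}$. Since $|U|\ge3r$, any two such sets are both disjoint from a third. So this difference depends only on $x$ and $y$, and we call it $h(x,y)$. Fix $z\in U$ and put $w(x)=h(x,z)$. Choosing $R$ to avoid $x,y,z$ shows that $h(x,y)=w(x)-w(y)$. Hence $g(S)-\sum_{x\in S}w(x)$ does not change when one vertex of $S$ is exchanged for another, and so it is constant.
\end{proof}

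\section{Concluding remarks}

The re-splitting in the proof of Lemma \ref{delete} takes the place of the almost perfect matching theorem used in \cite{HHZ}. To see why some adjustment of the random partition is natural, let $\h$ consist of all $k$-sets that meet a fixed set of about $(1-2^{-1/r})n$ vertices. Then \eqref{half} holds and $\h$ is far from every parity construction, yet about half of the parts of a random partition form an independent set in $G$.

Theorem \ref{NE} includes $k=4$. The assumption $k\ge6$ enters only in Lemma \ref{vertex} and in the choice of types in Lemma \ref{complete}. The latter reflects a real obstruction: when $r=2$, every odd block has exactly one vertex in $A$, and this leads to the additional constructions described in \cite{HHZ}. We do not address the case $k=4$, $d=2$ left open there.

\end{document}
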